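\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Cayley digraphs generated by prefix rotations]{Hamilton Cycles and Longest Cycles in Cayley Digraphs Generated by Prefix Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the length of a longest cycle in every Cayley digraph generated by prefix rotations $\sigma_r=(1\;2\;\cdots\;r)$. There is a Hamilton cycle unless the generators are exactly $\sigma_k$ and $\sigma_n$ with $k<n$ and $n-k$ even. In that case a longest cycle misses exactly $k$ vertices, and there is a Hamilton path. The sigma-tau problem is the case of $\sigma_2$ and $\sigma_n$.
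\end{abstract}

\maketitle

\section{Introduction}

Let $R\subseteq\{2,\dots,n\}$ contain $n$ and at least one other number. The \emph{rotator digraph} $\G(R)$ has the edges
\[
\bp=p_1\cdots p_n\ \longrightarrow\ \bp\sigma_r=p_2\cdots p_r\,p_1\,p_{r+1}\cdots p_n\qquad(r\in R).
\]
Its vertices are the even permutations of $1,\dots,n$ if every element of $R$ is odd, and all permutations otherwise. Paths and cycles in $\G(R)$ are always directed.

The digraph $\G(\{2,n\})$ is the sigma-tau graph of Nijenhuis and Wilf \cite{NW}. Williams \cite{W} gave it a Hamilton path for every $n$ and a Hamilton cycle for odd $n$; see also Sawada and Williams \cite{SW}. M\"utze's survey \cite{Mu} raises the corresponding question for the pairs $\{\sigma_k,\sigma_n\}$. We answer it, and we also treat all larger sets. Call $R$ \emph{exceptional} if $R=\{k,n\}$ with $n-k$ even.
\begin{enumerate}
\item[1.] If $R$ is not exceptional, then $\G(R)$ has a Hamilton cycle (Theorem~\ref{thm:ham}).
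\item[2.] If $R=\{k,n\}$ is exceptional, then a longest cycle in $\G(R)$ misses exactly $k$ vertices (Theorem~\ref{thm:long}).
\item[3.] $\G(R)$ has a Hamilton path for every $R$ (Corollary~\ref{cor:path}).
\end{enumerate}
The second statement strengthens \cite{W} even for the sigma-tau graph. For even $n$ it gives the optimal cycle length $n!-2$, where \cite{W} gives $n!-2(n-1)$.

That exceptional sets have no Hamilton cycle is due to Rankin \cite{Ra} (see also Swan \cite{Swan}). Hamilton cycles were found for $R=\{2,\dots,n\}$ by Corbett \cite{Co}, for $\{n-1,n\}$ by Ruskey and Williams \cite{RW}, and for $\{2,3,n\}$ by Stevens and Williams \cite{StW}. Sets of odd numbers arise, with the edges reversed, in coding for flash memory. For odd $n$, Horovitz and Etzion \cite{HE} proposed a cycle in $\G(\{n-2,n\})$ that misses $n-2$ vertices, and Zhang and Ge \cite{ZG} proved that the construction works. Holroyd \cite{Ho} found a Hamilton cycle in $\G(\{3,5,\dots,n\})$ for odd $n\ge7$. By our first statement, $\sigma_n$ and any two of his other generators suffice.

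Our proof is an induction on $k$ with $n-k$ fixed. The base case uses the rotation systems of \cite{W}. It takes Williams's Hamilton cycle as an input, and it modifies his move-to-front tree so that the leftover cycle is as short as possible. The inductive step sorts permutations by their last symbol and relabels each part independently. Guo, Duan and Xue \cite{GDX} recently used such an induction for a different pair of generators, whose quotient is a $3$-cycle; our ``punctured schemes'' with $m=3$ are essentially their root-deleted hypertrees. For larger $m$ we must also join a cycle to itself. The idea of defeating Rankin's obstruction with an even linkage on three generators is Holroyd's \cite{Ho}.

Section~\ref{sec:prelim} has preliminaries and Section~\ref{sec:cycles} reformulates the problem. Sections~\ref{sec:base} and~\ref{sec:step} give the base case and the inductive step, and Section~\ref{sec:main} proves the theorems.

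\section{Preliminaries}\label{sec:prelim}

\subsection{Strings}
Bold letters denote strings of distinct symbols, and $p_i$ is the $i$th symbol of $\bp$. The \emph{necklace} $[\bp]$ is the set of rotations of $\bp$. Maps act on the right, so $fg$ means $f$ followed by $g$.

\subsection{Joining Cycles}
Let $\Pi$ be a permutation of a finite set, and let $g=(v_1\,\cdots\,v_r)$ be a cycle on some of its elements. Passing from $\Pi$ to $\Pi g$ changes only the steps that enter the $v_i$. Let $\rho$ be the \emph{return map}, which sends $v_i$ to the next element of $\{v_1,\dots,v_r\}$ on its $\Pi$-cycle. The cycles of $\Pi g$ that contain some $v_i$ correspond to the cycles of $\rho g$.

\begin{lemma}\label{lem:join}
In both cases below, the cycles of $\Pi$ met by $g$ become one cycle of $\Pi g$.
\begin{enumerate}
\item[(i)] The $v_i$ lie on distinct cycles $C_i$. The new cycle is then $C_1$ with the elements of $C_2$, then of $C_3$, and so on, inserted immediately before $v_1$.
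\item[(ii)] An odd number of the $v_i$ lie on one cycle $C$, in the same cyclic order as in $g$, and the rest lie on distinct other cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $\rho g=g$. In (ii), $\rho g$ advances the $v_i$ on $C$ by two places, and it visits the other $v_i$ on the way.
\end{proof}

\subsection{Faces}
Take disjoint directed circles and some \emph{switches}, each a cyclically ordered set of places on distinct circles. A walk follows a circle, and whenever it reaches a place of a switch it resumes from the next place of that switch. The closed walks are the \emph{faces} of the rotation system whose vertices are the circles and switches and whose edges are the places. We use the following standard facts.
\begin{itemize}
\item A tree has one face. A connected graph with exactly one cycle has two.
\item A tree that hangs from the rest of the graph by one edge is traversed by a single face, without interruption, in depth-first order.
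\item Reversing all the cyclic orders preserves the number of faces.
\end{itemize}

\section{Rotator Digraphs and their Cycles}\label{sec:cycles}

\subsection{Cycle Covers}
The map $\lambda_r=\sigma_n^{-1}\sigma_r$ moves the last symbol to position $r$. The cycle covers of $\G(R)$ are exactly the maps $\sigma_nf$, where $f$ is a permutation of the vertices with $\bq f\in\{\bq\lambda_r:r\in R\}$ for all $\bq$. If $R=\{k,n\}$, then $f$ agrees with $\lambda_k$ on some orbits of $\lambda_k$ and is the identity elsewhere.

\begin{lemma}\label{lem:upper}
If $R=\{k,n\}$ is exceptional, then every cycle of $\G(R)$ misses at least $k$ vertices.
\end{lemma}
\begin{proof}
The orbits of $\lambda_k$ have odd size $n-k+1$, so $f$ is always even. The number of cycles of $\sigma_n$ is $(n-1)!$ with $n\ge4$, or $(n-1)!/2$ with $n\ge5$, so it is even. Hence every cycle cover has an even number of cycles, and every cycle misses some vertex.

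Fix a string $\bw$ of length $k-1$. An edge leaves a vertex with $p_2\cdots p_k=\bw$ if and only if it enters a vertex with $p_1\cdots p_{k-1}=\bw$. So a cycle contains equally many vertices of these two kinds, and it misses equally many. Thus every missed $\bp$ has a missed $\bp'$ that begins with $p_2\cdots p_k$. Repeating this step gives a closed sequence of distinct missed vertices. Their first symbols form a periodic sequence in which any $k$ consecutive terms are distinct, so there are at least $k$ of them.
\end{proof}

\subsection{Schemes}
Fix $m\ge2$, let $h\ge m+1$, and take an alphabet of $h$ symbols. A \emph{class of level $h$} consists of all arrangements of the alphabet if $m$ is even, and of all arrangements of one sign if $m$ is odd. Its elements are \emph{points}. For $1\le i\le h-m+1$, let $\gamma_i$ move the symbol in position $i+m-1$ to position $i$. It preserves classes, and its orbits have size $m$.

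\begin{definition}
A \emph{scheme} on a class selects some orbits of each $\gamma_i$. Let $f_i$ agree with $\gamma_i$ on its selected orbits and fix all other points, and put
\[
\Pi=f_1f_2\cdots f_{h-m+1}.
\]
The scheme is \emph{full} if $\Pi$ is a single cycle. It is \emph{punctured at $\bs$} if $\Pi$ fixes $\bs$ and the other points form one \emph{long cycle}. A point $\bz$ is \emph{saturated} if every $f_i$ acts as $\gamma_i$ along the way from $\bz\Pi^{-1}$ to $\bz$.
\end{definition}

Renaming symbols carries schemes to schemes. So if one class has a punctured scheme, then every class of that level can be punctured at any prescribed point.

A third generator gives more freedom. Let $m<M\le h$ with $m$ and $M$ odd, and let $\delta$ move the symbol in position $M$ to position $1$. In an \emph{$M$-scheme}, $f_{M-m+1}$ may be any permutation that sends each $\by$ to $\by$, $\by\gamma_{M-m+1}$ or $\by\delta$.

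For $3\le k<n$ we put
\[
m=n-k+1,\qquad \ell=k-1 .
\]
Name each cycle of $\sigma_n$ by the arrangement $\by$ of $1,\dots,n-1$ that follows $n$ cyclically. For $\G(\{k,n\})$ these names form one class of level $n-1$, except that they form two classes when $k$ and $n$ are both even. Given a scheme on each class, we write $\Pi$ for the combined permutation.

\begin{lemma}\label{lem:cover}
Such schemes give a cycle cover of $\G(\{k,n\})$ whose cycles correspond to those of $\Pi$. If $2\le j<k$ and $j\equiv k\equiv n\pmod 2$, then $M$-schemes with $M=n-j+1$ do the same for $\G(\{j,k,n\})$.
\end{lemma}
\begin{proof}
Let $(\by,t)$ be the vertex of the cycle $\by$ that has $n$ in position $t$. Then $\sigma_n$ lowers $t$ by one, cyclically. For $t<r$, the map $\lambda_r$ keeps $t$ and moves $y_{n-t}$ to position $r-t$ of $\by$. Hence
\[
(\by,k-i)\lambda_k=(\by\gamma_i,k-i)\quad(1\le i\le\ell),\qquad(\by,j-1)\lambda_j=(\by\delta,j-1),
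\]
and $j-1=k-(M-m+1)$. Let $f$ send $(\by,k-i)$ to $(\by f_i,k-i)$ and fix the vertices with $t\ge k$. Then $\sigma_nf$ is a cycle cover that leads from $(\by,k)$ to $(\by\Pi,k)$ in $n$ steps.
\end{proof}

\subsection{Crossings}
We occasionally use an orbit of $\lambda_k$ on which $t\ge k$. Take a point $\bw\bu$ of one of our classes, where $\bw$ has length $\ell$ and $\bu$ has length $m-1$. Its \emph{marks} are
\[
\bx_i=u_1\cdots u_i\,\bw\,u_{i+1}\cdots u_{m-1}\qquad(0\le i\le m-1),
\]
and its \emph{crossing} is the cycle $e:\bx_i\mapsto\bx_{i-1}$, with indices modulo $m$. If $\ell$ is even, then the marks have the same sign. If $\ell$ is odd, then the signs of $\bx_0,\dots,\bx_{m-1}$ alternate.

\begin{lemma}\label{lem:cross}
In Lemma~\ref{lem:cover} we may replace $\Pi$ by $\Pi e$, or by $\Pi e'e$ where the crossings $e$ and $e'$ share no marks. If $\bx_0$ is saturated, then $\bx_{m-1}\Pi=\bx_0$, and the resulting cover contains a cycle of $\sigma_k$.
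\end{lemma}
\begin{proof}
The vertices $\bq_i=(\bx_i,n-i)=\bw\,u_{i+1}\cdots u_{m-1}\,n\,u_1\cdots u_i$ satisfy $\bq_i\lambda_k=\bq_{i-1}$. Let $f$ act as $\lambda_k$ on them. The walk from $(\bx_i,1)$ is then diverted exactly once, and it arrives at $(\bx_{i-1},k)$. Crossings with no common marks do not interact.

For the last claim, note that $\bx_{m-1}\gamma_1\cdots\gamma_\ell=\bx_0$. So if $\bx_0$ is saturated, then $\ell$ edges $\sigma_k$ lead from $\bq_{m-1}$ to $(\bx_0,1)$, and one more returns to $\bq_{m-1}$.
\end{proof}

\section{Rotation Systems}\label{sec:base}

This section constructs schemes of level $m+1$.

\subsection{Nodes}
A \emph{node} $(a,Y)$ consists of a \emph{missing symbol} $a$ and a necklace $Y$ on the other $m$ symbols. It is incident with the $m$ necklaces obtained by inserting $a$ into $Y$. We order these cyclically by moving $a$ to the right. The node has a $\gamma_1$-orbit $\{\by a:\by\in Y\}$ and a $\gamma_2$-orbit $\{a\by:\by\in Y\}$. A given class contains both orbits if $m$ is even, and exactly one if $m$ is odd.

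Given a set $\Y$ of nodes and a class, \emph{omit} one orbit in the class for each node of $\Y$, and select all other orbits. We call this a scheme \emph{from} $\Y$.

\begin{lemma}\label{lem:faces}
The cycles of a scheme from $\Y$ correspond to the faces of a rotation system $\W(\Y)$, whose circles are the necklaces on $m+1$ symbols and whose switches are the nodes of $\Y$, ordered as above.
\end{lemma}
\begin{proof}
The map $\varphi=\gamma_1\gamma_2$ rotates a string two places to the right. So the points of the class in any one necklace form a single cycle of $\varphi$, which is our circle. We have $\Pi=g_1\varphi g_2$, where $g_i$ acts as $\gamma_i^{-1}$ on its omitted orbits and fixes all other points. On either orbit of $(a,Y)$, this map moves $a$ one step to the right in the necklace. Put a place just after each point of an omitted $\gamma_1$-orbit, and just before each point of an omitted $\gamma_2$-orbit. The faces then trace out the cycles of $\Pi$.
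\end{proof}

The two orbits that lead into a point $\bz$ belong to the nodes
\begin{equation}\label{eq:sat}
(z_1,[z_2z_3\cdots z_{m+1}])\quad\text{and}\quad(z_2,[z_1z_3\cdots z_{m+1}]).
\end{equation}
So $\bz$ is saturated if neither node is in $\Y$.

Nodes also describe the sigma-tau graph $\G(\{2,m+1\})$, as in \cite{W}. Its $\sigma_{m+1}$-cycles are the necklaces, and its $\lambda_2$-orbits are the sets $\{a\by:\by\in Y\}$. Thus a set $\Y$ gives a cycle cover, whose cycles are again the faces of a rotation system on the same graph. There the switches move $a$ to the left.

\subsection{A Full Scheme}
We use the following result of Williams \cite[Theorem~2 and Lemma~8]{W}. \emph{For even $m\ge4$, there is a set $\Y$ that gives a Hamilton cycle of $\G(\{2,m+1\})$, such that each necklace is incident with at most two nodes of $\Y$.}

\begin{lemma}\label{lem:basefull}
If $m$ is even, then every class of level $m+1$ has a full scheme.
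\end{lemma}
\begin{proof}
For $m=2$ take a single node, so that $\W(\Y)$ is a tree. For $m\ge4$ take Williams's set. A circle with at most two places has only one cyclic order. So $\W(\Y)$ is his rotation system with all orders reversed, and it has one face.
\end{proof}

\subsection{A Punctured Scheme}
Let $m=3$ or $m\ge5$. Label the symbols $*,1,\dots,m$, and write a necklace as the \emph{word} $X$ that follows $*$. Call $X$ \emph{sorted} if $2,\dots,m-2$ appear in it in decreasing order. If $X$ begins with $r$ and $m\ge5$, put
\[
a(X)=\begin{cases}
1&\text{if $r=3$ and $m$ precedes $2$,}\\
1&\text{if $r=m-1$ and $X$ is not sorted,}\\
m-1&\text{if $r=m$ and $2$ precedes $1$,}\\
3&\text{if $r=m$ and $1$ precedes $2$,}\\
r+1&\text{otherwise.}
\end{cases}
\]
If $m=3$, put $a(X)=2,3,2$ for $r=1,2,3$. Let $\nu(X)$ be the node at $X$ with missing symbol $a(X)$, and let $\Y_0$ be the set of all these nodes.

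For each $r$, the test that determines $a(X)$ involves neither of its possible outcomes. So moving $a(X)$ among the positions $2,\dots,m$ changes neither $a(X)$ nor $\nu(X)$. We call these $m-1$ words the \emph{children} of the node. Their \emph{parent} $\pi(X)$ is the remaining word at the node, obtained by moving $a(X)$ to the front. Put
\[
Z=(m,m-1,m-2,\dots,1),\qquad Z'=(m-1,m,m-2,\dots,1).
\]

\begin{lemma}\label{lem:basepunct}
The incidence graph of $\Y_0$ and the necklaces is connected, and its only cycle is $Z,\nu(Z),Z',\nu(Z')$. If a class contains
\begin{equation}\label{eq:s}
\bs=(c,m-2,\dots,1,*,c'),\qquad\text{where }\{c,c'\}=\{m-1,m\},
\end{equation}
then it has a scheme from $\Y_0$ that is punctured at $\bs$.
\end{lemma}
\begin{proof}
Direct each edge from a child to its node, or from a node to the parent. Every vertex then has out-degree one, and $\pi$ exchanges $Z$ and $Z'$. So it is enough to show that iterating $\pi$ always leads to $Z$. This is immediate for $m=3$.

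Let $m\ge5$. If some iterate begins with $1$, then $\pi$ next moves $2,3,\dots,m$ to the front in turn, and this produces $Z$. Suppose that no iterate begins with $1$. Then the case $r=m$, $a(X)=3$ never occurs, since the next word would begin with $3,m$ and have $a=1$. So the first symbol increases to $m$, and then alternates between $m-1$ and $m$. This requires a sorted word in which $2$ precedes $1$, and so the alternating words are $Z$ and $Z'$.

Hence $\W(\Y_0)$ has two faces. The $\gamma_1$-orbit and the $\gamma_2$-orbit of $\bs$ belong to the nodes $\nu(Z)$ and $\nu(Z')$, in some order. We omit these two orbits, and then $\Pi$ fixes $\bs$.
\end{proof}

Every class contains one of the two strings \eqref{eq:s}. Conversely, given any point $\bs$ we may choose the labels to make \eqref{eq:s} hold, with either value of $c$.

\begin{lemma}\label{lem:basesat}
Let $m$ be odd, and let $\bz$ and $\bs$ lie in one class of level $m+1$. Suppose that $\bs$ ends with $z_3z_2z_1z_{m+1}$ if $m\ge5$, or with $z_1z_4$ if $m=3$. Then some scheme punctured at $\bs$ has $\bz$ saturated.
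\end{lemma}
\begin{proof}
Label the symbols by \eqref{eq:s} with $c=m$. Then $z_1=*$, so the first node in \eqref{eq:sat} is not in $\Y_0$. If the second were, then some word $X$ beginning with $z_3$ would have $a(X)=z_2$. For $m\ge5$ we have $z_3=2$ and $z_2=1$, but $a(X)=3$. For $m=3$ we have $\{z_2,z_3\}=\{1,3\}$, but $a(X)=2$.
\end{proof}

\subsection{Order on the Long Cycle}
Let $m\ge5$. For $3\le i\le m$, obtain $U_i$ from $Z$ by moving $m$ to position $i$, and obtain $V_i$ from $Z$ by moving $m-1$ to position $i$. These are children of $\nu(Z')$ and $\nu(Z)$, respectively. Let $T(X)$ consist of $X$ and its descendants. The face of $\bs$ uses only the step $Z\to Z'$ at $\nu(Z')$ and the step $Z'\to Z$ at $\nu(Z)$. So the long cycle visits the necklaces in the cyclic order
\begin{equation}\label{eq:order}
T(U_3),\dots,T(U_m),\ Z,\ T(V_3),\dots,T(V_m),\ Z'.
\end{equation}

Call a word \emph{regular} if it has one of three forms:
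\begin{itemize}
\item it begins with $1$;
\item it begins with $m-1$ and is not sorted;
\item it begins with $m$, is not sorted, and has $2$ before $1$.
\end{itemize}
Starting from a regular word, $\pi$ moves $m-1$ (in the third case), then $1$ (in the last two cases), and then $2,3,\dots,m-1$. This produces $U_m$. We obtain the following comparison rule.
\begin{enumerate}
\item[($\star$)] Let $X$ and $X'$ be regular words with the same first symbol. Suppose that $X'$ arises from $X$ by moving a symbol $b$ to the right, past some symbol $b'>b$ with $b'\ne m-1$. Then all points of $X$ precede all points of $X'$ within $T(U_m)$.
\end{enumerate}
Indeed, iterate $\pi$ on both words until $b$ is about to move. The symbol $b'$ has not yet moved. So we have two children of one node, and $b$ occurs earlier in the first. Depth-first order gives the claim.

Now let $\bw$ have length $\ell\ge2$, put $d=m+1-\ell$, and consider the points
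\[
\by_i=u_1\cdots u_i\,\bw\,u_{i+1}\cdots u_d\qquad(0\le i\le d).
\]

\begin{lemma}\label{lem:baseorder}
Let $m\ge5$ be odd and $d\ge3$. In each case below, the class of $\by_1$ has a punctured scheme whose long cycle contains the listed points in the listed cyclic order.
\begin{enumerate}
\item[(a)] $\ell$ is odd; the points are $\by_1,\by_3,\dots,\by_d$.
\item[(b)] $\ell$ is odd and the puncture is $\by_d$; the points are $\by_1,\by_3,\dots,\by_{d-2}$.
\item[(c)] $\ell$ is even and the puncture is $\by_0$; the points are $\by_d,\by_{d-1},\dots,\by_1$.
\item[(d)] $\ell=2$ and the puncture is $\by_1$; the points are $\by_{m-2},\dots,\by_3,\by_2,\by_0$.
\end{enumerate}
In \textup{(d)} we can also have $\by_0$ saturated, and this case holds for $m=3$ as well.
\end{lemma}
\begin{proof}
Let $X_i$ be the word of $[\by_i]$. In each case we choose labels and apply Lemma~\ref{lem:basepunct} and \eqref{eq:order}.

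(a) Take $w_1=*$, $w_2=1$ and $u_1=m$. Then
\[
X_i=(1,w_3,\dots,w_\ell,u_{i+1},\dots,u_d,u_1,\dots,u_i).
\]
For $1\le i<d$ we obtain $X_{i+1}$ from $X_i$ by moving $u_{i+1}$ to the right past $m$. By ($\star$), the order is $X_1,\dots,X_d$.

(b) Take $\by_d=(m,m-2,\dots,1,*,m-1)$. Then $u_1=m$, $u_2=m-2$, $u_d=\ell-1\ge2$, and
\[
X_i=(m-1,u_{i+1},\dots,u_d,u_1,\dots,u_i,\ell-2,\dots,1).
\]
Here $X_1=U_{d+1}$ with $d+1<m$. The words $X_2,\dots,X_{d-1}$ are regular because $u_d$ precedes $u_2$, and ($\star$) puts them in this order as in (a).

(c) Take $\by_0=(m-1,m-2,\dots,1,*,m)$. Since $d$ is even, $u_1=d-2\ge2$. For $1\le i\le d-2$ the word
\[
X_i=(m,u_1,\dots,u_i,\bw,u_{i+1},\dots,u_{d-2})
\]
is regular, because $u_1$ precedes $w_2=m-2$. For $i<d-2$ it arises from $X_{i+1}$ by moving $u_{i+1}$ to the right past $m-2$. So $T(U_m)$ contains $X_{d-2},\dots,X_1$ in this order. Finally, $X_{d-1}=U_{\ell+1}$ with $\ell+1<m$, and $X_d=Z$.

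(d) Take $\by_1=(m-1,m-2,\dots,1,*,m)$. If $m=3$, then $\bw=(1,*)$, while the missing symbols in $\Y_0$ are $2$ and $3$. So $\by_0$ is saturated, and there is no order to check.

Let $m\ge5$, so that $\bw=(m-2,m-3)$. For $2\le i\le m-3$ we have
\[
X_i=(m,m-1,u_2,\dots,u_i,\bw,u_{i+1},\dots,u_{m-3}),\qquad(u_2,\dots,u_{m-3})=(m-4,\dots,1).
\]
For $m\ge7$ these words are regular, and as in (c) they occur in $T(U_m)$ in the order $X_{m-3},\dots,X_2$. For $m=5$ the only such word is $54132$, which leads to $35412$ and then to a word beginning with $1$. So it too lies in $T(U_m)$. Next, $X_{m-2}=(m-2,m-3,m,m-1,m-4,\dots,1)$ has parent $U_4$, and $X_0=V_4$. This gives the required order. A node of $\Y_0$ at $V_4$ has missing symbol $m-1$ or $m$, and neither occurs in $\bw$. So $\by_0$ is saturated by \eqref{eq:sat}.
\end{proof}

\section{Adding a Symbol}\label{sec:step}

\subsection{Blocks}
Consider a class of level $h\ge m+2$. The points with a given last symbol form a \emph{block}, which we regard as a class of level $h-1$. Write $\gamma=\gamma_{h-m+1}$, and call its orbits \emph{top orbits}. A scheme on the class consists of a scheme on each block and a selection of top orbits. Selecting a top orbit multiplies $\Pi$ on the right by an $m$-cycle, so Lemma~\ref{lem:join} applies.

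A top orbit meets $m$ blocks, once each. We may prescribe these blocks and the cyclic order in which they are visited, because the first two symbols are available to correct the sign.

\subsection{Odd $m$}

\begin{lemma}\label{lem:odd}
Let $m$ be odd and $h\ge m+2$. Suppose that one block, the \emph{hub}, is given a scheme or $M$-scheme $\Pi_0$, and let $\bp$ be a point of the hub. Then $\Pi_0$ extends to the class in such a way that the new cycles arise from those of $\Pi_0$ by inserting paths outside the hub. We can also require either one of the following.
\begin{enumerate}
\item[(a)] Nothing is inserted immediately before a prescribed hub point $\bs\ne\bp$. If $m\ge5$, we may in addition prescribe a point $\bq$ outside the hub whose last symbol is among the last $m$ symbols of $\bp$, and have $\bq$ on the path inserted immediately before $\bp$.
\item[(b)] The point $\bp$ is saturated.
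\end{enumerate}
In particular, every class of level at least $m+1$ has a punctured scheme.
\end{lemma}
\begin{proof}
We use induction on $h$. By Lemma~\ref{lem:basepunct}, or by (a) at level $h-1$, each block can be punctured at any point. Put $L=h-1>m$. Name the symbols $c_0,\dots,c_L$ so that $\bp$ ends with $c_1\cdots c_{m-1}c_0$, and let block $b$ have last symbol $c_b$.

Each block $b\ge1$ will receive a scheme with two cycles $B_b$ and $S_b$. List these as
\[
B_1,\dots,B_L,S_1,\dots,S_L,
\]
but move $S_1$ to the end if $m-1$ divides $L$. Cut the list into consecutive \emph{runs} of length $m-1$. This leaves a remainder $S_{L-t+1},\dots,S_L$, where $t$ is even and $0\le t\le m-3$. The blocks of a run form a cyclic interval of $1,\dots,L$ of length $m-1<L$. Our treatment of $S_1$ ensures that no two runs begin in the same block. So different runs have different sets of blocks.

Assign to each run a top orbit that meets the hub and the blocks of that run. For the first run take the orbit $H$ of $\bp$. If $t>0$, assign to the remainder an orbit $H'$ that meets the blocks $L-t+1,\dots,L$ and $2,\dots,m-t+1$, the latter in the same cyclic order as $H$ does. These two ranges are disjoint since $L>m$, and $m-t+1\le m-1$. The assigned orbits are distinct, and we select all of them.

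Puncture block $b$ at its point on the orbit assigned to $S_b$. Let $S_b$ be this fixed point and $B_b$ the long cycle. Every other selected orbit that meets block $b$ meets it in $B_b$.

By Lemma~\ref{lem:join}(i), $H$ inserts $B_1,\dots,B_{m-1}$ before $\bp$, in the order in which it visits them. The orbit $H'$ then meets the enlarged cycle in an odd number $m-t$ of points, in the right cyclic order. By Lemma~\ref{lem:join}(ii), it adds the remainder to that cycle. Since $H'$ misses the hub, it changes only the path inserted before $\bp$. Each other orbit inserts its run before its own hub point, by Lemma~\ref{lem:join}(i). This proves the main assertion.

For (a), choose the orbits other than $H$ to avoid $\bs$ and $\bq$. Each of these points lies on just one top orbit. There are $(m-1)!$ cyclic orders available for a run, and at least two for $H'$, which cannot contain $\bs$. So the choice is possible. Then $\bq$ lies on one of $B_1,\dots,B_{m-1}$, as required.

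For (b), note that only two selected orbits meet block $1$. One is $H$, which meets it at $\bz=\bp\gamma^{-1}$. The other is the orbit of the run containing $S_1$, which meets it at some point $\bs'$. The point $\bz$ ends with $c_0c_1$, and we choose the second orbit so that $\bs'$ does too. It suffices to give block $1$ a scheme with exactly two cycles, $B_1\ni\bz$ and $S_1\ni\bs'$, in which $\bz$ is saturated. The argument above then applies unchanged, and $\bp$ is saturated.

If $h>m+2$, then $\bz$ and $\bs'$ lie in a common block of block $1$. Puncture it at $\bs'$, and apply (b) at level $h-1$ to the point $\bz$.

If $h=m+2$, choose the names so that $\bz=c_{m+1}c_mc_2\cdots c_{m-1}c_0c_1$. For $m\ge5$, the run containing $S_1$ has blocks $m,m+1,1,\dots,m-3$. So we can make $\bs'$ end with $c_2c_mc_{m+1}c_0c_1$. For $m=3$ that run has blocks $4$ and $1$, and $\bs'$ ends with $c_4c_0c_1$. In both cases Lemma~\ref{lem:basesat} gives the scheme.
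\end{proof}

\begin{lemma}\label{lem:third}
Let $m<M$ be odd. A punctured scheme on one block of a class of level $M$ extends to a full $M$-scheme that keeps the cyclic order of the long cycle. Every class of level at least $M$ has a full $M$-scheme.
\end{lemma}
\begin{proof}
The map $\delta\gamma$ moves symbols through the positions
\[
1,2,\dots,M-m,\quad M-m+2,M-m+4,\dots,M-1,\quad M-m+1,M-m+3,\dots,M
\]
in this cyclic order, so it is an $M$-cycle on positions. The map $\gamma$ is nontrivial and fixes a position, so it is not a power of $\delta\gamma$. Hence neither is $\delta$. Starting at the given puncture $\bs$, we therefore get a cycle
\[
F=(\bs\quad\bs\delta\quad\bs\delta\gamma\quad\bs\delta\gamma\delta\quad\cdots)
\]
on $2M$ distinct points. Each symbol is last once among the points $\bs(\delta\gamma)^i$, and once among the points $\bs(\delta\gamma)^i\delta$. So $F$ meets every block twice.

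Puncture each of the other blocks at one of its two points on $F$, and put $f_{M-m+1}=F$. The points of $F$ lie on $2M$ distinct cycles, and Lemma~\ref{lem:join}(i) joins them all. Higher levels follow from Lemma~\ref{lem:odd}.
\end{proof}

\subsection{Even $m$}

\begin{lemma}\label{lem:even}
If $m$ is even, then every class of level $h\ge m+1$ has a full scheme. If also $m\ge6$, then it has a punctured scheme.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:basefull} and~\ref{lem:basepunct} handle $h=m+1$. For larger $h$, number the blocks $0,\dots,L$ and give each a full scheme. Let $t$ be the remainder of $L$ modulo $m-1$. Cut $1,\dots,L-t$ into runs of length $m-1$, and join each run to block $0$ by a top orbit. Let $H$ be the orbit of the first run.

If $t>0$, select also an orbit $H'$ that meets the blocks $L-t+1,\dots,L$ and $1,\dots,m-t$, the latter in the same cyclic order as $H$ does. If $m-t$ is odd, then Lemma~\ref{lem:join}(ii) gives a single cycle. If $m-t$ is even and $m\ge6$, replace the scheme on block $m-t$ by one punctured at its point on $H'$. Then $H'$ meets the main cycle in $m-t-1$ points, and Lemma~\ref{lem:join}(ii) applies again. To get a punctured scheme when $m\ge6$, also puncture block $0$ at a point on none of the selected orbits.

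The only case left is $m=4$ and $t=2$, where $h\ge6$ is a multiple of $3$. Select three orbits that visit blocks in the cyclic orders
\[
A=(0,2,1,3),\qquad B=(2,4,3,5),\qquad C=(0,1,4,5).
\]
Each of the blocks $0,\dots,5$ is met twice, so the return map exchanges its two points. Write $A_b$ for the point of $A$ in block $b$, and similarly for $B$ and $C$. After the three orbits are selected, the twelve points lie on one cycle, in the order
\[
A_0,C_1,A_3,B_5,C_0,A_2,B_4,C_5,B_2,A_1,C_4,B_3.
\]
Join the other blocks to block $0$ three at a time.
\end{proof}

\section{Hamilton Paths and Cycles}\label{sec:main}

\subsection{Ordering the Marks}
Let $m$ be odd and $\ell\ge3$, and fix a crossing $e$ with marks $\bx_0,\dots,\bx_{m-1}$ of level $n-1=\ell+m-1$.

\begin{lemma}\label{lem:marks}
\leavevmode
\begin{enumerate}
\item[(a)] If $\ell$ is odd, and $M$ is odd with $m<M\le n-1$, then the class of $\bx_1$ has a full $M$-scheme with $\bx_1,\bx_3,\dots,\bx_{m-2}$ in this cyclic order.
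\item[(b)] If $\ell$ is odd and $m\ge5$, then the class of $\bx_1$ has a scheme punctured at $\bx_r$ for some odd $r\ge3$, with the other marks of odd index in increasing cyclic order.
\item[(c)] If $\ell$ is even, then the block with last symbol $u_{m-1}$ has a scheme punctured at $\bx_0$, with $\bx_{m-2},\dots,\bx_2,\bx_1$ in this cyclic order.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m=3$ there is no order to arrange, so let $m\ge5$. The marks $\bx_i$ with $i\le h-\ell$ agree beyond position $h$. We regard those named in the statement as points of one class of level $h$, and we raise $h$ one step at a time.

If $d=m+1-\ell\ge3$, we start at level $m+1$ with the corresponding part of Lemma~\ref{lem:baseorder}. Otherwise $\ell\ge m-1$. We then start at level $\ell+3$ with $\bx_1,\bx_3$ in (a) and (b), and at level $\ell+2$ with $\bx_0,\bx_1,\bx_2$ in (c). We puncture at a point that is not a mark in (a), at $\bx_3$ in (b), and at $\bx_0$ in (c). At most two marks lie on the long cycle, so their order is correct. If the starting level in (a) is at least $M$, we use any full $M$-scheme instead.

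In passing to level $h$, the earlier marks all lie in one block, which we take as the hub. We apply Lemma~\ref{lem:odd}(a), with $\bs$ the puncture if there is one. The only possible new mark is $\bx_i$ with $i=h-\ell$, and its last symbol is $w_\ell$. In an earlier mark $\bx_{i'}$ this symbol has position $i'+\ell>h-m$. So we can take $\bq=\bx_i$, with $\bp=\bx_1$ in (a) and (b), and with $\bp=\bx_{i-1}$ in (c). This continues the required order.

In (a) we use Lemma~\ref{lem:third} instead at level $M$. There is no new mark at that level, because $M-\ell$ is even.
\end{proof}

Let $\rho$ be the return map of $\Pi$ on the marks, and identify $\bx_i$ with $i$. The map $\rho e$ sends $i$ to $i\rho-1$ modulo $m$.

Suppose that $\ell$ is odd. Then $\rho$ preserves parity, and $\rho e$ sends odd indices to even ones. So the cycles of $\rho e$ correspond to the cycles of $\rho\eta$ on the even indices, where $0\eta=m-1$ and $i\eta=(i-1)\rho-1$ for even $i>0$. Substituting the two orders from Lemma~\ref{lem:marks} gives
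\begin{equation}\label{eq:eta}
\eta=(0\ \ m{-}1)\ \text{ in case (a)},\qquad\eta=(r{-}1\ \ r{+}1)(0\ \ m{-}1)\ \text{ in case (b)}.
\end{equation}

\subsection{Hamilton Cycles}

\begin{theorem}\label{thm:ham}
If $R$ is not exceptional, then $\G(R)$ has a Hamilton cycle.
\end{theorem}
\begin{proof}
Suppose first that $n-k$ is odd for some $k\in R$. Then $\G(\{k,n\})$ spans $\G(R)$. For $k=2$ the result is Williams's theorem \cite{W}. For $k\ge3$ the number $m$ is even, and Lemmas~\ref{lem:cover} and~\ref{lem:even} apply.

Otherwise $R$ contains $j<k<n$, and all elements of $R$ have the same parity. Then $\G(\{j,k,n\})$ spans $\G(R)$, and $m$ and $M=n-j+1$ are odd. If $n$ is odd, there is one class, and Lemmas~\ref{lem:cover} and~\ref{lem:third} apply.

If $n$ is even, there are two classes and $\ell\ge3$ is odd. Fix a crossing $e$. Use Lemma~\ref{lem:marks}(a) on the class of $\bx_1$, and puncture the other class at $\bx_0$. Every cycle of $\Pi$ contains a mark. On the even indices, $\rho$ fixes $0$ and permutes the rest cyclically. By \eqref{eq:eta}, $\rho\eta$ is a single cycle, and hence so is $\Pi e$. Lemma~\ref{lem:cross} completes the proof.
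\end{proof}

\subsection{Longest Cycles and Hamilton Paths}

\begin{theorem}\label{thm:long}
If $R=\{k,n\}$ is exceptional, then $\G(R)$ has a cover by two cycles, one of which is a cycle of $\sigma_k$. Hence a longest cycle misses exactly $k$ vertices.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:upper} we only need to construct the cover. Here $m=n-k+1$ is odd.

For $k=2$, use the nodes $\Y_0$ directly in $\G(\{2,m+1\})$. Their graph is connected with one cycle by Lemma~\ref{lem:basepunct}, so the cover has two cycles. The vertices $(m,m-1,m-2,\dots,1,*)$ and $(m-1,m,m-2,\dots,1,*)$ lie in the $\lambda_2$-orbits of $\nu(Z')$ and $\nu(Z)$. So both are entered by $\sigma_2$, and they form one of the two cycles.

Let $k\ge3$ and fix a crossing $e$. By Lemma~\ref{lem:cross}, it suffices to make $\bx_0$ saturated and to obtain exactly two cycles from $\Pi e$ or $\Pi e'e$. Saturation gives $(m-1)\rho=0$, so $\rho e$ fixes $m-1$. In the first three cases below, every cycle of $\Pi$ contains a mark.

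\emph{Case 1: $\ell=2$.} Use Lemma~\ref{lem:baseorder}(d). Then $\rho$ fixes $1$, and its other cycle is $(m-2,\dots,3,2,m-1,0)$. Apart from its fixed point, $\rho e$ has the single cycle
\[
0,\ m-3,\ m-5,\dots,2,\ m-2,\ m-4,\dots,1.
\]

\emph{Case 2: $\ell\ge4$ is even.} Take the block from Lemma~\ref{lem:marks}(c) as the hub, and apply Lemma~\ref{lem:odd}(b) with $\bp=\bx_0$. The cycles of $\rho$ are $(0,m-1)$ and $(m-2,\dots,2,1)$. Apart from its fixed point, $\rho e$ has the single cycle
\[
0,\ m-2,\ m-4,\dots,1,\ m-3,\ m-5,\dots,2.
\]

\emph{Case 3: $\ell$ is odd and $m\ge5$.} Use Lemma~\ref{lem:marks}(b) on the class of $\bx_1$. In the other class, the marks $\bx_0,\bx_2,\dots,\bx_{m-3}$ lie in one block. Puncture that block at $\bx_{r-1}\neq\bx_0$, and apply Lemma~\ref{lem:odd}(b) with $\bp=\bx_0$. This class then has two cycles. One contains $\bx_{r-1}$, and the other contains all its other marks, including $\bx_{m-1}$ by saturation. In \eqref{eq:eta}, the transposition $(r{-}1\ \ r{+}1)$ joins the two cycles of $\rho$ on the even indices. The second transposition splits the result into two.

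\emph{Case 4: $\ell$ is odd and $m=3$.} Obtain $\bw'$ by exchanging two symbols of $\bw$, and let $e'$ be the crossing of $\bw'\bu$, with marks $\bx'_0,\bx'_1,\bx'_2$. These differ from the marks of $e$. The points $\bx'_0$ and $\bx'_2$ lie in the class of $\bx_1$, which we puncture at $\bx'_0$. The point $\bx'_1$ lies in the block of $\bx_0$. We puncture that block at $\bx'_1$ and apply Lemma~\ref{lem:odd}(b) with $\bp=\bx_0$. Now $\Pi$ has four cycles, and $e'$ joins the three that miss $\bx_0$. So $\Pi e'$ has two cycles, one containing $\bx_1$ and the other containing $\bx_0$ and $\bx_2$. Its return map is $(0\ 2)$, and $(0\ 2)e=(0\ 1)$ has two cycles on $\{0,1,2\}$.
\end{proof}

\begin{corollary}\label{cor:path}
$\G(R)$ has a Hamilton path for every $R$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:ham} we may assume that $R$ is exceptional. The vertices of the short cycle in Theorem~\ref{thm:long} share their last symbol, so a $\sigma_n$-edge leads from it to the other cycle. Visit the short cycle, follow this edge, and visit the other cycle.
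\end{proof}

\section{Concluding Remarks}

For Cayley digraphs generated by prefix rotations, Rankin's parity condition is the only obstruction to a Hamilton cycle. When it applies, it costs exactly one cycle of the shorter generator. Williams's Hamilton cycle enters our proof only for $R\supseteq\{2,n\}$ with $n$ odd and in Lemma~\ref{lem:basefull}.

Two questions remain. Our cycles are built recursively, and we have not found short successor rules for them like those in \cite{W,SW}. Also, we do not treat the other generalization suggested in \cite{Mu}, with generators $\sigma_n$ and $(1\;k)$. For $2<k<n$ the quotient of those generators fixes no position, so the reduction in Lemma~\ref{lem:cover} is not available.

\end{document}
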